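\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\irn}{\int_{\Rn}}
\newcommand{\HH}{{\mathscr H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Locating the peaks of Hamiltonian elliptic systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pomponio and Squassina proved that the energy concentration points of a singularly
perturbed Hamiltonian system are Clarke critical points of its ground energy
function $\Sigma$. We give a short proof of this theorem, based on a rescaling,
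Young's convolution inequality and integration by parts. It shows that $\Sigma$ is
an explicit $C^1$ function, and it needs no assumption on the energy of the
solutions or on the growth of the gradients of the coefficients.
\end{abstract}

\begin{center}
\begin{minipage}{11.5cm}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

For the subcritical equation
\[
-\eps^2\Delta u+V(x)u=K(x)u^p\quad\text{in $\Rn$},\qquad u>0\quad\text{in $\Rn$},
\]
it is classical that, under suitable assumptions, a spike can form as $\eps\to0$
only at a critical point of the {\em ground energy function}. This goes back to
Wang \cite{wang}, Wang-Zeng \cite{wangzeng} and Ambrosetti-Badiale-Cingolani
\cite{abc}; see \cite{pompsec,secsqu} for more general equations. This note is
concerned with the same question for the system
\begin{equation}
\label{Se}
\tag{$S_\eps$}
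\begin{cases}
-\eps^2\Delta u+u=K(x)v^q & \text{in $\Rn$},\\
-\eps^2\Delta v+v=Q(x)u^p & \text{in $\Rn$},\\
\,u,v>0 & \text{in $\Rn$}.
\end{cases}
\end{equation}
Throughout, $n\geq3$ and the exponents $p,q>1$ are below the critical hyperbola,
so that
\begin{equation}
\label{sub}
0<\sigma:=1-\frac1{p+1}-\frac1{q+1}<\frac2n.
\end{equation}
The coefficients satisfy, for some constants $\alpha,\beta>0$,
\begin{equation}
\label{KQ}
K,Q\in C^1(\Rn),\qquad \alpha\leq K,Q\leq\beta.
\end{equation}
We denote by $(S_z)$ the {\em limiting system}, in which $\eps=1$ and the
coefficients are frozen at $z\in\Rn$.

Existence, decay and symmetry for such systems were studied in
\cite{ACM,busi,dFY,sirak}, and concentrating solutions were found by
Alves-Soares-Yang \cite{ASY}. Pomponio and Squassina \cite[Theorem 1.1]{PS} then
proved that every energy concentration point is critical, in the sense of Clarke,
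for the ground energy function $\Sigma$. Their proof has two parts. First, the
existence, symmetry and compactness of the ground states of $(S_z)$ are used to
show that $\Sigma$ is locally Lipschitz and to compute its one-sided derivatives.
Then exponential barriers and Schauder estimates make the rescaled solutions
converge to a ground state, and justify passing to the limit in a Pucci-Serrin
identity.

The proof below uses {\em no solution of the limiting system}, and no compactness,
symmetry, barrier or nonsmooth calculus. It rests on two observations. The first is
that the functionals defining $\Sigma(z)$ are rescalings of one another, so that
$\Sigma$ is explicit whether or not $(S_z)$ has a unique solution. The second is
that every strong solution of \eqref{Se} satisfies
\[
\irn u^{1+\frac1q}\leq\beta^{\frac1q}A,\qquad
\irn v^{1+\frac1p}\leq\beta^{\frac1p}A,\qquad
A:=\irn Kv^{q+1}=\irn Qu^{p+1}.
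\]
The exponents on the left are less than $2$. Hence the region where $u$ and $v$ are
small contributes little {\em in comparison with $A$}, and the size of $A$ never has
to be estimated.

The remaining ingredients are known. The rescaling appears in
\cite[Section 2.2]{PS}, where it is applied to solutions and gives the formula for
$\Sigma$ under a uniqueness assumption. Sahoo-Manna \cite{SM} use it to obtain the
same function for a Neumann problem. The identity attached to translations is the
one behind all the necessary conditions quoted above (see \cite{pucser}), and its
local form is a common tool for peak solutions (see e.g.\ \cite{guo} for
Hamiltonian systems). What we add is the estimate of its error terms relative to
$A$, which replaces the blow-up analysis.

In Sections \ref{dual}--\ref{mainres} we fix the setting and state the results.
Section \ref{prop} contains the formula for $\Sigma$ and two lemmas, and the proofs
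are completed in Section \ref{proofs}.

\subsection{The dual functional}
\label{dual}
We use two standard linear facts.
\begin{itemize}
\item[(L1)] The operator $T_\eps=(-\eps^2\Delta+1)^{-1}$ is the convolution with a
positive kernel of integral one. For $1<s<\infty$ it is an isomorphism of
$L^s(\Rn)$ onto $W^{2,s}(\Rn)$ (see \cite[Chapter V, \S3]{stein}), and
$\|T_\eps g\|_{L^s}\leq\|g\|_{L^s}$ by Young's inequality.
\item[(L2)] $W^{2,s}(\Rn)\hookrightarrow L^r(\Rn)$ if $1<s\leq r\leq\infty$ and
$\frac1s-\frac1r<\frac2n$ (Sobolev's embedding).
\end{itemize}
Since $\frac q{q+1}-\frac1{p+1}=\frac p{p+1}-\frac1{q+1}=\sigma$, we have in
particular
\begin{equation}
\label{emb}
W^{2,\frac{q+1}q}(\Rn)\hookrightarrow L^{p+1}(\Rn),\qquad
W^{2,\frac{p+1}p}(\Rn)\hookrightarrow L^{q+1}(\Rn).
\end{equation}
Write $T=(-\Delta+1)^{-1}$. As in \cite{ACM,PS}, the dual functional of $(S_z)$ is
defined on $\HH=L^{\frac{p+1}p}(\Rn)\times L^{\frac{q+1}q}(\Rn)$ by
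\[
I_z(\eta)=\frac p{p+1}\irn\frac{|\eta_1|^{\frac{p+1}p}}{Q^{\frac1p}(z)}
+\frac q{q+1}\irn\frac{|\eta_2|^{\frac{q+1}q}}{K^{\frac1q}(z)}
-\frac12\irn(\eta_1T\eta_2+\eta_2T\eta_1),
\]
while the energy of a solution of \eqref{Se} is
\[
f_\eps(u,v)=\irn\mathscr L,\qquad
\mathscr L:=\eps^2\nabla u\cdot\nabla v+uv-\frac{Kv^{q+1}}{q+1}-\frac{Qu^{p+1}}{p+1}.
\]

\subsection{Definitions and the main results}
\label{mainres}
The following notions are those of \cite{PS}.

\begin{definition}
The {\em ground energy function} is
\[
\Sigma(z):=\inf_{\mathcal N_z}I_z,\qquad
\mathcal N_z:=\big\{\eta\in\HH\setminus\{0\}:\ I_z'(\eta)[\eta]=0\big\}.
\]
We denote by $\mathcal K$ the set of its {\em Clarke critical points}, that is, of
the points $z$ such that
\[
\Sigma^0(z;w):=\limsup_{\xi\to z,\ \lambda\to0^+}
\frac{\Sigma(\xi+\lambda w)-\Sigma(\xi)}{\lambda}\geq0
\qquad\text{for all $w\in\Rn$}.
\]
\end{definition}

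\begin{definition}
\label{defE}
A {\em strong solution} of \eqref{Se} is a distributional solution in
$W^{2,\frac{q+1}q}(\Rn)\times W^{2,\frac{p+1}p}(\Rn)$. For $m>0$, we write
$z\in\mathcal E_m$ if there are $\eps_h\to0$ and strong solutions $(u_h,v_h)$ of
$(S_{\eps_h})$ such that
\begin{itemize}
\item[(a)] $u_h(z+\eps_hx),\,v_h(z+\eps_hx)\to0$ as $|x|\to\infty$, uniformly in $h$;
\item[(b)] $u_h(z),v_h(z)\geq\delta$ for some $\delta>0$;
\item[(c)] $\eps_h^{-n}f_{\eps_h}(u_h,v_h)\to m$.
\end{itemize}
The {\em energy concentration set} is
$\mathcal E:=\{z\in\Rn:\ z\in\mathcal E_{\Sigma(z)}\}$.
\end{definition}

Our main result is the following.

\begin{theorem}
\label{main}
Assume \eqref{sub}--\eqref{KQ}. Then $\mathcal E\subset\mathcal K$. More generally,
let $z\in\Rn$, let $\eps_h\to0$, and let $(u_h,v_h)$ be strong solutions of
$(S_{\eps_h})$ such that, for every $r>0$,
\begin{equation}
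\label{conc}
u_h,v_h\to0\quad\text{uniformly on }\ \Omega_r:=\{x\in\Rn:\ |x-z|>r\}.
\end{equation}
Then $\nabla(K^{p+1}Q^{q+1})(z)=0$ and $z\in\mathcal K$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{PS} the inclusion $\mathcal E\subset\mathcal K$ is proved
under the further assumption that $|\nabla K|,|\nabla Q|\leq Ce^{M|x|}$ for large
$|x|$. Theorem \ref{main} and Proposition \ref{formula} below also give
\cite[Corollary 1.1]{PS} without its uniqueness hypothesis.
\end{remark}

For completeness we also recover the second result of Pomponio and Squassina,
\cite[Theorem 1.2]{PS}. It is not used in the proof of Theorem \ref{main}.

\begin{definition}
Let $\mathbb G_m(z)$ be the set of pairs $\eta=(Q(z)\varphi^p,K(z)\psi^q)$, where
$(\varphi,\psi)$ is a radial, exponentially decaying solution of $(S_z)$ with energy
$m$. We write $z\in\mathcal K_m$ if
\[
\inf_{\eta\in\mathbb G_m(z)}\nabla_zI_z(\eta)\cdot w\leq0\leq
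\sup_{\eta\in\mathbb G_m(z)}\nabla_zI_z(\eta)\cdot w
\qquad\text{for all $w\in\Rn$}.
\]
\end{definition}

\begin{theorem}
\label{main2}
Assume \eqref{sub}--\eqref{KQ}. Then $\mathcal E_m\subset\mathcal K_m$ for every $m>0$.
\end{theorem}

\section{Properties of $\Sigma$ and of the solutions}
\label{prop}

\subsection{The representation of $\Sigma$}

\begin{proposition}
\label{formula}
There is a constant $\Gamma=\Gamma(n,p,q)\in(0,\infty)$ such that
\[
\Sigma=\Gamma\,\big(K^{p+1}Q^{q+1}\big)^{-\frac1{pq-1}}.
\]
In particular $\Sigma\in C^1(\Rn)$, and $\mathcal K$ is the set of critical points of
$K^{p+1}Q^{q+1}$.
\end{proposition}

\begin{proof}
Let $I$ and $\mathcal N$ be $I_z$ and $\mathcal N_z$ with $K(z)$ and $Q(z)$ replaced
by $1$, and put $\Gamma=\inf_{\mathcal N}I$. The numbers
\[
a=\big(K^p(z)Q(z)\big)^{-\frac1{pq-1}},\qquad
b=\big(K(z)Q^q(z)\big)^{-\frac1{pq-1}}
\]
satisfy $a=Q(z)b^p$ and $b=K(z)a^q$, whence
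\[
I_z(a\eta_1,b\eta_2)=ab\,I(\eta_1,\eta_2)\qquad\text{for all $\eta\in\HH$}.
\]
The linear isomorphism $\eta\mapsto(a\eta_1,b\eta_2)$ therefore maps $\mathcal N$
onto $\mathcal N_z$, and $\Sigma(z)=ab\,\Gamma$. This is the formula.

If $\eta_1,\eta_2>0$, then $I(t\eta)$ is positive for small $t>0$ and negative for
large $t$. So it has a maximum point $t>0$, and $\mathcal N\neq\emptyset$. For
$\eta\in\mathcal N$, H\"older's inequality, (L1) and \eqref{emb} give
\[
X:=\irn\big(|\eta_1|^{\frac{p+1}p}+|\eta_2|^{\frac{q+1}q}\big)
=\irn(\eta_1T\eta_2+\eta_2T\eta_1)\leq CX^{1+\sigma},
\]
while $I(\eta)\geq\big(\min\{\frac p{p+1},\frac q{q+1}\}-\frac12\big)X$. Thus
$0<\Gamma<\infty$. Finally, as $\Sigma$ is $C^1$, we have
$\Sigma^0(z;w)=\nabla\Sigma(z)\cdot w$, so $z\in\mathcal K$ exactly when
$\nabla\Sigma(z)=0$.
\end{proof}

\subsection{Two preparatory lemmas}
The first lemma is the usual bootstrap (cf.\ \cite{dFY,sirak}). We include it to
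justify the integrations by parts for all exponents in \eqref{sub}.

\begin{lemma}
\label{reg}
If $(u,v)$ is a strong solution of \eqref{Se}, then $u,v\in W^{2,s}(\Rn)$ for all
$2\leq s<\infty$, and
\begin{equation}
\label{A}
A:=\irn Kv^{q+1}=\irn\big(\eps^2\nabla u\cdot\nabla v+uv\big)
=\irn Qu^{p+1}\in(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{emb}, we have $(u,v)\in L^{(p+1)/t}\times L^{(q+1)/t}$ for $t=1$. If this
holds for some $t\in(0,1]$, then (L1) gives
\[
u=T_\eps(Kv^q)\in W^{2,\frac{q+1}{qt}},\qquad
v=T_\eps(Qu^p)\in W^{2,\frac{p+1}{pt}}.
\]
By (L2) it then holds for $t'=\max\{0,\,t-(\frac2n-\sigma)\}$, because
\[
0<\frac{qt}{q+1}-\frac{t'}{p+1}=\sigma t+\frac{t-t'}{p+1}<\frac2n,
\]
and likewise with $p$ and $q$ exchanged. In finitely many steps we reach $t=0$, that
is, $u,v\in L^\infty$. As $u\in L^{1+1/q}$ and $v\in L^{1+1/p}$, the functions
$Kv^q$ and $Qu^p$ now lie in $L^s$ for all $s\geq2$, and (L1) gives the first
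claim. To get \eqref{A}, test the first equation with $v$ and the second with $u$.
\end{proof}

The next lemma is the key step.

\begin{lemma}
\label{tail}
Let $\eps_h\to0$, let $(u_h,v_h)$ be strong solutions of $(S_{\eps_h})$ satisfying
\eqref{conc}, and let $A_h$ be given by \eqref{A}. Then, for every $r>0$,
\[
\int_{\Omega_r}\big(\eps_h^2|\nabla u_h|^2+\eps_h^2|\nabla v_h|^2+u_h^2+v_h^2\big)
=o(A_h)\qquad\text{as $h\to\infty$}.
\]
\end{lemma}

\begin{proof}
We drop the index $h$. Since $u=T_\eps(Kv^q)$, (L1) yields
\begin{equation}
\label{young}
\irn u^{1+\frac1q}\leq\irn(Kv^q)^{1+\frac1q}\leq\beta^{\frac1q}A.
\end{equation}
As $q>1$, it follows from \eqref{conc} that, for every $r>0$,
\[
\int_{\Omega_r}u^2\leq\beta^{\frac1q}A\,\sup_{\Omega_r}u^{1-\frac1q}=o(A).
\]
By symmetry, $\int_{\Omega_r}v^2=o(A)$. Now fix a smooth $\zeta:\Rn\to[0,1]$ equal to
$1$ on $\Omega_r$ and to $0$ outside $\Omega_{r/2}$, and test the first equation
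with $\zeta u$. For large $h$ we have $v\leq1$ on $\Omega_{r/2}$, so that
\[
\irn\zeta\big(\eps^2|\nabla u|^2+u^2\big)
=\frac{\eps^2}2\irn u^2\Delta\zeta+\irn\zeta Kuv^q
\leq C\int_{\Omega_{r/2}}(u^2+v^2)=o(A),
\]
with $C$ independent of $h$. The same argument applies to $v$.
\end{proof}

\section{Proof of the results}
\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Since $r/\eps_h\to\infty$, condition (a) of Definition \ref{defE} implies
\eqref{conc}. So it is enough to prove the general statement. We again drop the
index $h$.

For each $r>0$ and large $h$, we have $u^{p+1}\leq u^2$ and $v^{q+1}\leq v^2$ on
$\Omega_r$. By \eqref{A}, both $Kv^{q+1}/A$ and $Qu^{p+1}/A$ are probability
densities, and by Lemma \ref{tail} their integrals over each $\Omega_r$ tend to
zero. Hence, for every bounded continuous function $g$,
\begin{equation}
\label{dirac}
\frac1A\irn g\,Kv^{q+1}\to g(z),\qquad \frac1A\irn g\,Qu^{p+1}\to g(z).
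\end{equation}

Let $1\leq i\leq n$. Multiplying the first equation of \eqref{Se} by $\de_iv$, the
second by $\de_iu$, and adding, we find
\[
\frac{\de_iK}{q+1}\,v^{q+1}+\frac{\de_iQ}{p+1}\,u^{p+1}
=\eps^2\,{\rm div}\big(\de_iv\,\nabla u+\de_iu\,\nabla v\big)-\de_i\mathscr L.
\]
Here $\mathscr L$ is the energy density of Section \ref{dual}, regarded as a function
of $x$, and the product rule applies by Lemma \ref{reg}. Fix $\chi\in C_c^\infty(\Rn)$
with $\chi=1$ for $|x-z|\leq1$. Multiply by $\chi$ and integrate by parts. Since
$\nabla\chi$ vanishes outside $\Omega_1$, Lemma \ref{tail} gives
\begin{multline*}
\left|\irn\chi\Big(\frac{\de_iK}{q+1}\,v^{q+1}+\frac{\de_iQ}{p+1}\,u^{p+1}\Big)\right|\\
\leq C\int_{\Omega_1}\big(\eps^2|\nabla u|^2+\eps^2|\nabla v|^2+u^2+v^2\big)=o(A).
\end{multline*}
Divide by $A$ and use \eqref{dirac} with $g=\chi\,\de_iK/K$ and
$g=\chi\,\de_iQ/Q$ respectively. We obtain
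\begin{equation}
\label{crit}
\frac{\nabla K(z)}{(q+1)K(z)}+\frac{\nabla Q(z)}{(p+1)Q(z)}=0.
\end{equation}
This says that $\nabla(K^{p+1}Q^{q+1})(z)=0$, and so $z\in\mathcal K$ by
Proposition \ref{formula}. \qed

\subsection{Proof of Theorem \ref{main2}}
Let $z\in\mathcal E_m$, so that \eqref{crit} holds. By \eqref{A}, the energy of a
strong solution equals $\sigma A$. Applying this to $(S_z)$, we get for every
$\eta=(Q(z)\varphi^p,K(z)\psi^q)\in\mathbb G_m(z)$
\begin{align*}
\nabla_zI_z(\eta)
&=-\frac{\nabla Q(z)}{p+1}\irn\varphi^{p+1}-\frac{\nabla K(z)}{q+1}\irn\psi^{q+1}\\
&=-\frac m\sigma\Big(\frac{\nabla Q(z)}{(p+1)Q(z)}+\frac{\nabla K(z)}{(q+1)K(z)}\Big)=0.
\end{align*}
It remains to check that $\mathbb G_m(z)\neq\emptyset$, which we do by rescaling, as
in \cite{PS}.

The functions $\varphi_h=u_h(z+\eps_h\,\cdot)$ and $\psi_h=v_h(z+\eps_h\,\cdot)$
solve the system with $\eps=1$ and coefficients $K(z+\eps_h\,\cdot)$,
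$Q(z+\eps_h\,\cdot)$. By (c), $\eps_h^{-n}A_h\to m/\sigma$, so $(\varphi_h,\psi_h)$
is bounded in $L^{p+1}\times L^{q+1}$. The iteration of Lemma \ref{reg} then bounds
it in $W^{2,\frac{q+1}q}\times W^{2,\frac{p+1}p}$ and in $W^{2,s}\times W^{2,s}$ for
each $2\leq s<\infty$. A subsequence thus converges locally uniformly to a
nonnegative pair $(\varphi,\psi)$ in these spaces which solves the equations of
$(S_z)$. This pair vanishes at infinity by (a), is positive by (b) and (L1), and is
of class $C^2$ because the right-hand sides are $C^1$. By \eqref{young} and (a),
\[
\int_{\{|x|>R\}}\varphi_h^{p+1}\leq C\sup_{|x|>R}\varphi_h^{\,p-\frac1q}\to0
\qquad\text{as $R\to\infty$, uniformly in $h$}.
\]
Hence $Q(z)\irn\varphi^{p+1}=m/\sigma$, and $(\varphi,\psi)$ has energy $m$.

For large $|x|$ we have $\Delta(\varphi+\psi)\geq\frac14(\varphi+\psi)$, so
$\varphi+\psi\leq Ce^{-|x|/2}$ by the maximum principle. Finally, by Busca-Sirakov
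\cite[Theorem 2]{busi}, the two components of a classical solution of $(S_z)$
vanishing at infinity are radial about a common point. A translate of
$(\varphi,\psi)$ therefore gives an element of $\mathbb G_m(z)$. \qed

\end{document}
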